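\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\zz}{{\overline{z}}}
\newcommand{\zb}{{\overline{\zeta}}}
\newcommand{\SV}{\mathcal{SV}}
\newcommand{\HL}{\mathcal{HL}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sI}{\mathcal{I}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sP}{\mathcal{P}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{quest}[thm]{Question}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\title{Single-valued integration with arbitrary letters}
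\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Every function with single-valued log-Laurent expansions on the punctured complex plane has a single-valued primitive.
If the function is an iterated integral whose letters are algebraic functions of $\zz$, then so is the primitive, and the weight grows by at most one.
This extends Schnetz's structure theorem for generalized single-valued hyperlogarithms from bilinear to arbitrary polynomial denominators.
For the alphabet $0,1,\zz$ we prove that the dimension in weight $n$ is asymptotic to $c\,3^n$, with a lower bound that meets the computed upper bounds up to weight nine.
\end{abstract}

\maketitle

\section{Introduction}
The function $1/z$ has the multivalued primitive $\log z$ and the single-valued primitive $\log z\zz$.
F. Brown showed that such a correction by a function of $\zz$ remains possible when one iterates integrals of the forms $\dd z/(z-p)$, $p\in\CC$.
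The outcome is the theory of single-valued hyperlogarithms \cite{BrSV}.

Perturbative quantum field theory needs denominators that mix $z$ and $\zz$. An early example is the primitive of $D(z)/(z-\zz)$, where $D$ is the Bloch--Wigner dilogarithm \cite{CD}.
O. Schnetz treated all bilinear denominators in \cite{S}. His main theorem states that the resulting generalized single-valued hyperlogarithms (GSVHs)
are stable under primitives, anti-primitives, complex conjugation, and fractional linear transformations.

GSVHs are a small part of the space $\SV_\Sigma$ of real-analytic functions on $\CC\setminus\Sigma$ with single-valued log-Laurent expansions at the finite set
$\Sigma\cup\{\infty\}$ (Definition \ref{svdef}). That all of $\SV_\Sigma$ has single-valued primitives is expected in \cite[Section 5]{S} and is stated as an open problem in \cite{BS}.
We prove it.

\begin{thm}\label{thmA}
For every finite set $\Sigma\subset\CC$ the sequence
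$$
0\longrightarrow\CC[\zz,((\zz-\overline{p})^{-1})_{p\in\Sigma}]\longrightarrow\SV_\Sigma\stackrel{\partial_z}{\longrightarrow}\SV_\Sigma\longrightarrow0
$$
is exact. If $f\dd z$ has logarithmic poles, then $f$ has a logarithmic primitive, which is unique up to a constant.
\end{thm}

The proof is the classical solution of a Cousin problem. It does not tell us what kind of function the primitive is. Our main theorem does, without any restriction on the denominators.

\begin{thm}\label{thmB}
Let $k$ be a finite extension of $\CC(\zz)$, let $\beta_1,\ldots,\beta_N\in k$, and let $R=k[z,(z-\beta_1)^{-1},\ldots,(z-\beta_N)^{-1}]$.
If $f\in\SV_\Sigma$ is an iterated integral of weight $\leq n$ over $R$, then every primitive of $f$ in $\SV_\Sigma$ is an iterated integral of weight $\leq n+1$ over the same ring.

More generally, consider iterated integrals whose coefficients and differential forms are rational in algebraic functions of $z$ and algebraic functions of $\zz$.
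The class of those which are single-valued is stable under single-valued primitives and anti-primitives, complex conjugation, and fractional linear transformations.
\end{thm}

Every polynomial in $z$ and $\zz$ splits over some $k$. GSVHs are the case $k=\CC(\zz)$ with fractional linear $\beta_i$.
Curves of higher genus cannot be avoided: the primitive of a rational function may contain an elliptic integral (Example \ref{exell}).
In place of the commutative hexagon of \cite{S} we use the action of $\partial_\zz$ on integrands modulo $z$-derivatives, as in creative telescoping \cite{Lip,Z}.
Related constructions exist for polylogarithms on marked disks \cite{BPP} and for single-valued polylogarithms of higher genus \cite{BBM}.

Our third result concerns the alphabet $0,1,\zz$. Let $d_n$ be the dimension in weight $n$ of the GSVHs with constant coefficients in this alphabet.
In \cite[Section 8.3]{S} it is determined for $n\leq5$. For $6\leq n\leq9$ upper bounds are computed there and conjectured to be sharp. Define
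\begin{equation}\label{edef}
\sum_{n\geq0}e_nx^n=\frac{1}{1-2x}+\frac{x^3+x^5-x^9}{(1-2x)(1-3x)},
\end{equation}
so that $e_n=809\cdot3^{n-8}+177\cdot2^{n-8}$ for $n\geq8$. This is the beginning of a series that was fitted to the data in \cite{S}.

\begin{thm}\label{thmC}
We have $d_n\geq e_n$ for all $n$. There is a constant $c\geq809/6561$ with $0\leq d_n-c\,3^n\leq2^{n+1}$.
\end{thm}

The numbers $e_6,\ldots,e_9$ are the upper bounds of \cite{S}. Together with that computer calculation, which we have not repeated, Theorem \ref{thmC} proves the conjectured dimensions.
We do not know whether $d_n=e_n$ for $n\geq10$.

Section \ref{sectsv} contains the proof of Theorem \ref{thmA}. In Section \ref{sectit} we set up iterated integrals with algebraic letters, and in Section \ref{sectint} we prove Theorem \ref{thmB}
and a version with constant coefficients. There we also answer two questions of \cite{S} on exceptional GSVHs. Section \ref{sect01} is devoted to Theorem \ref{thmC}.

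\section{Single-valued functions}\label{sectsv}
We write $w$ for $\zz$. A real-analytic function of $z$ is regarded as a holomorphic function of independent variables $(z,w)$ near the antidiagonal $\{w=\zz\}$.
At $p\in\CC$ we use the coordinate $\zeta=z-p$, and at $\infty$ we use $\zeta=1/z$. We put $\Lambda=\log\zeta\zb$.

\begin{defn}[{\cite[Section 5]{S}}]\label{svdef}
The algebra $\SV_\Sigma$ consists of the real-analytic functions $f:\CC\setminus\Sigma\to\CC$ which at every point of $\Sigma\cup\{\infty\}$ have an expansion
\begin{equation}\label{expansion}
f=\sum_{\ell=0}^L\Lambda^\ell f_\ell(\zeta,\zb),\qquad(\zeta\zb)^Mf_\ell\text{ a convergent power series for some }M\geq0.
\end{equation}
We call $f$ \emph{logarithmic} if $M=0$ is possible at all these points. The form $f\dd z$ has \emph{logarithmic poles} if at each of them it equals $g\,\dd\zeta/\zeta$,
where $g$ has an expansion with $M=0$.
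\end{defn}

Continuation around $\zeta=0$ at fixed $\zb$ shifts $\Lambda$ by $2\pi\ii$. So $\Lambda$ is transcendental over the field $\sM$ of meromorphic germs in $(\zeta,\zb)$, and the $f_\ell$ are unique.

\begin{proof}[Proof of Theorem \ref{thmA}]
Locally we integrate $f\dd z$ term by term with
$$
\int\Lambda^\ell\frac{\dd\zeta}{\zeta}=\frac{\Lambda^{\ell+1}}{\ell+1},\qquad
\int\zeta^m\Lambda^\ell\dd\zeta=\zeta^{m+1}\sum_{j=0}^\ell\frac{(-1)^j\,\ell!\,\Lambda^{\ell-j}}{(\ell-j)!\,(m+1)^{j+1}}\quad(m\neq-1).
$$
The new coefficients are bounded in $m$, so the result is again of the form (\ref{expansion}). It has $M=0$ if the poles are logarithmic, and it is real-analytic at the points of $\CC\setminus\Sigma$.

Cover $\PP^1$ by finitely many discs $U_i$ which carry such primitives $F_i$, with each point of $\Sigma\cup\{\infty\}$ in only one disc.
The differences $F_i-F_j$ are antiholomorphic on $U_i\cap U_j$. Since $H^1(\PP^1,\sO)=0$ \cite{F}, there are antiholomorphic functions $g_i$ on $U_i$ with $F_i-F_j=g_i-g_j$.
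The functions $F_i-g_i$ glue to a primitive in $\SV_\Sigma$, which is logarithmic if the $F_i$ are.

An element of the kernel is antiholomorphic on $\CC\setminus\Sigma$ and grows polynomially at the punctures. Hence it is rational in $\zz$, and it is constant if it is logarithmic.
\end{proof}

\begin{remark}
The same proof works on a compact Riemann surface of genus $g$ with at least one puncture $p$. There one uses $H^1(\sO(mp))=0$ for $m\geq2g-1$.
So every $(1,0)$-form with expansions (\ref{expansion}) equals $\partial F$ for a function $F$ with such expansions.
\end{remark}

Let $\sK$ be the field of fractions of $\SV_\Sigma$. It contains $\CC(z,w)$.

\begin{lem}\label{lemconst}
The kernel of $\partial_z$ in $\sK$ is $\CC(w)$.
\end{lem}
\begin{proof}
Let $h\in\sK$ with $\partial_zh=0$. Away from the punctures, $h$ is a meromorphic function of $w$. At a puncture write $h=P/Q$ with coprime $P,Q\in\sM[\Lambda]$ and $Q$ monic.
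Let a prime denote $\partial_\zeta$. From $P'Q=PQ'$ and $\deg Q'<\deg Q$ we get $Q'=P'=0$.

Suppose that $q_m\Lambda^m+q_{m-1}\Lambda^{m-1}+\ldots$ has derivative zero, where $m\geq1$ and $q_m\neq0$. Then $q_m'=0$ and $1/\zeta=(-q_{m-1}/(mq_m))'$.
This is impossible because $1/\zeta$ has a residue. Hence $h\in\sM$. So $h$ is meromorphic in $w$ at the punctures too, and therefore rational.
\end{proof}

\section{Iterated integrals with algebraic letters}\label{sectit}
\subsection{Definition}
We work in the field of meromorphic germs at a generic point $(z_0,\zz_0)$. Inside it we fix a finite extension $k$ of $\CC(w)$ and a finite extension $K$ of $\CC(z)$.
Let $C$ be the smooth projective curve of $K$. Let $S$ be a finite set of $k$-rational points of $C$ which contains the poles and the critical points of $z$.
We write $R\subset kK$ for the ring of functions that are regular outside $S$. It is stable under $\partial_z$ and $\partial_w$.

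The \emph{hyperlogarithmic case} is $K=\CC(z)$ and $S=\{\infty,\beta_1,\ldots,\beta_N\}$. It gives the ring in Theorem \ref{thmB}.

\begin{defn}\label{Hdef}
Put $\sH_{-1}=0$. For $n\geq0$ let $\sH_n=\sH_n(R)$ be the $R$-span of all germs $I$ with $\partial_zI,\partial_wI\in\sH_{n-1}$.
The elements of $\sH_n$ are the \emph{iterated integrals of weight $\leq n$ over $R$}.
\end{defn}

We have $R=\sH_0\subset\sH_1\subset\ldots$, and each $\sH_n$ is stable under both derivatives. The same recursion in the variable $w$ alone, with $k$ in place of $R$,
defines the spaces $\sI_n$ of iterated integrals on the curve of $k$.

For a word $u$ in the letters $\beta_i$ define hyperlogarithms by $L_\emptyset=1$ and $L_{u\beta}(z)=\int_{z_0}^zL_u(x)\dd x/(x-\beta)$. We use two standard facts \cite{BrM,S}.
The $L_u$ are linearly independent over the rational functions of $z$. Moreover, with $u=u_1\ldots u_m$, $u_0=z_0$ and $u_{m+1}=z$,
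\begin{equation}\label{dL}
\dd L_u=\sum_{j=1}^mL_{u_1\ldots u_{j-1}u_{j+1}\ldots u_m}\,\dd\log\frac{u_{j+1}-u_j}{u_j-u_{j-1}},\qquad\dd\log0:=0.
\end{equation}

\begin{lem}\label{lemspan}
In the hyperlogarithmic case $\sH_n$ is the $R$-span of the products $I(w)L_u(z)$ with $I\in\sI_m$ and $m+|u|\leq n$.
\end{lem}
\begin{proof}
Call the span $\sH_n'$. Equation (\ref{dL}) gives $\sH'_n\subset\sH_n$. Conversely, by induction, let $\partial_zG,\partial_wG\in\sH'_{n-1}$.
Partial fractions and integration by parts give a $z$-primitive of $\partial_zG$ of the form
$$
G_1=G_2+\sum_{u\neq\emptyset}c_u(w)L_u(z),\qquad G_2\in\sH'_{n-1},\quad c_u\in\sI_{n-|u|}.
$$
The difference $g=G-G_1$ depends only on $w$, and $\partial_wg\equiv-\sum_{u\neq\emptyset}(\partial_wc_u)L_u$ modulo $\sH'_{n-1}$.
Comparing the coefficients of $L_\emptyset$ gives $\partial_wg\in\sI_{n-1}$. So $g\in\sI_n$ and $G\in\sH_n'$.
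\end{proof}

\subsection{Trivial modules}
Consider modules over $R[\partial_z,\partial_w]$ or over $k[\partial_w]$. We call such a module \emph{trivial} if it is spanned, over $R$ or $k$, by elements which the derivatives annihilate.
By definition $\sH_n/\sH_{n-1}$ is trivial.

\begin{lem}\label{lemtriv}
\begin{enumerate}
\item A trivial module is a direct sum of copies of $R$ (respectively $k$). Its submodules are trivial.
\item The $k[\partial_w]$-module $R/\partial_zR$ has a trivial submodule with trivial quotient. In the hyperlogarithmic case it is trivial.
\end{enumerate}
\end{lem}
\begin{proof}
At every point outside $S$ the derivative $\partial_z$ lowers a positive order of vanishing by one. So $R$ has no stable ideals except $0$ and $R$, i.e.\ it is a simple module. The same is true of $k$.
A sum of copies of a simple module is a direct sum of such copies, and so is each of its submodules. This is (1).

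In the hyperlogarithmic case the classes of $(z-\beta_i)^{-1}$ span $R/\partial_zR$. They are annihilated by $\partial_w$ because
$\partial_w(z-\beta)^{-1}=-\partial_z\big((\partial_w\beta)(z-\beta)^{-1}\big)$.

In general, $R/\partial_zR$ is the first de Rham cohomology of $C\setminus S$ over $k$. The residue map to $k^S$ commutes with $\partial_w$, as one sees by writing residues as contour integrals.
Its image is trivial by (1). Its kernel is $k\otimes_\CC H^1_{\mathrm{dR}}(C)$. This is spanned by differentials of the second kind on $C$ which are regular outside one pole of $z$,
and these do not depend on $w$.
\end{proof}

\subsection{Constant coefficients}\label{sectpure}
Let $\beta_1=0,\beta_2,\ldots,\beta_N$ be distinct elements of $\CC(w)$. Let $Z\subset\CC$ be a finite set which contains the poles of the $\beta_i$ and the zeros of the $\beta_i-\beta_j$, $i\neq j$. Put
$$
X=\{(z,w)\in\CC^2:\ w\notin Z,\ z\neq\beta_i(w)\text{ for all }i\}.
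$$
As in \cite{S} we now take regularized hyperlogarithms with base point $0$. Let $\HL_n$ be the $\CC$-span of the $L_v(w)$ with letters in $Z$ and $|v|\leq n$.
Let $\sP_n$ be the $\CC$-span of the $L_v(w)L_u(z)$ with $|v|+|u|\leq n$. These products are linearly independent over $\CC(z,w)$.
Equation (\ref{dL}) and the proof of Lemma \ref{lemspan} give the first of the following properties, and the second follows from it. The third is Chen's theorem \cite{Chen}.

\begin{description}
\item[P1] $\sP_n$ consists of all iterated integrals of length $\leq n$ of the forms $\dd\log(z-\beta_i)$ and $\dd\log(w-q)$, $q\in Z$.
The coefficients of these forms in the differential of a function are unique. For $\gamma\in\pi_1(X)$ we have $(\gamma-1)\sP_n\subset\sP_{n-1}$.
\item[P2] On a generic line $z=\text{const}$ or $w=\text{const}$, each branch of an element of $\sP_n$ grows at most like a power of the logarithm at every singular point, including $\infty$.
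\item[P3] Let $J$ be the augmentation ideal of the group algebra of $\pi_1(\CC\setminus Z)$. Monodromy followed by evaluation at the base point identifies $\HL_n$ with the dual of the group algebra modulo $J^{n+1}$.
\end{description}

\section{Single-valued integration}\label{sectint}
\subsection{The structure theorem}
\begin{thm}\label{thmmain}
Let $f\in\SV_\Sigma\cap\sH_n(R)$, and let $F\in\SV_\Sigma$ satisfy $\partial_zF=f$. In the hyperlogarithmic case $F\in\sH_{n+1}(R)$.
In general $F\in\sH_{2n+2}(k'R)$ for a finite extension $k'$ of $k$.
\end{thm}
\begin{proof}
The compositum $\sL=kK\sK$ is finite over $\sK$ and stable under both derivatives. Let $k'\supset k$ be the kernel of $\partial_z$ in $\sL$.
Elements of $k'$ which are linearly independent over $\CC(w)$ stay independent over $\sK$: take a shortest relation with one coefficient equal to $1$, apply $\partial_z$, and use Lemma \ref{lemconst}.
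So $[k':\CC(w)]\leq[\sL:\sK]$. In the hyperlogarithmic case the right hand side is at most $[k:\CC(w)]$, and $k'=k$. In general we replace $k$ by $k'$, which does not change $\sL$.

For $j\geq-1$ define
$$
E_j=\sH_j\cap\sL,\qquad W_j=\{G\in\sL:\ \partial_zG\in E_j\}.
$$
The $E_j$ are $R[\partial_z,\partial_w]$-modules, and $W_j$ is a $k[\partial_w]$-module which contains $E_j$ and $W_{j-1}$. We have $W_{-1}=k$ and $F\in W_n$. The map
\begin{equation}\label{inj}
\partial_z:\ W_j/(W_{j-1}+E_j)\longrightarrow E_j/(E_{j-1}+\partial_zE_j)
\end{equation}
is $k[\partial_w]$-linear. It is injective: if $\partial_zG=e'+\partial_ze$ with $e'\in E_{j-1}$ and $e\in E_j$, then $G-e\in W_{j-1}$.

The module $E_j/E_{j-1}$ embeds into $\sH_j/\sH_{j-1}$. By Lemma \ref{lemtriv} (1) it is a direct sum of copies of $R$. Hence the target of (\ref{inj}) is a direct sum of copies of $R/\partial_zR$.

In the hyperlogarithmic case we show $W_j\subset\sH_{j+1}$ by induction, starting from $W_{-1}=k\subset\sH_0$. By Lemma \ref{lemtriv} the source of (\ref{inj}) is trivial.
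So $W_j$ is spanned over $k$ by elements $G$ with $\partial_wG\in W_{j-1}+E_j\subset\sH_j$. These also satisfy $\partial_zG\in\sH_j$, and therefore lie in $\sH_{j+1}$.

In general the source of (\ref{inj}) has a trivial submodule with trivial quotient. If $W_{j-1}\subset\sH_{2j}$, the same argument puts the preimage of the submodule into $\sH_{2j+1}$.
A second application gives $W_j\subset\sH_{2j+2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
The first statement is the hyperlogarithmic case of Theorem \ref{thmmain}. An iterated integral as in the second statement involves finitely many elements of some field $kK$.
After a finite extension of $k$ (and a small move of $z_0$) their poles are $k$-rational, so that they lie in one ring $R$. Hence the class in question is the union of the spaces $\SV_\Sigma\cap\sH_n(R)$.
It is stable under primitives by Theorems \ref{thmA} and \ref{thmmain}. Its definition is invariant under complex conjugation and fractional linear transformations. Conjugation gives the anti-primitives.
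\end{proof}

Lemma \ref{lemconst} also applies beyond iterated integrals. A function is \emph{D-finite} if its partial derivatives span a finite-dimensional space over $\CC(z,w)$.

\begin{cor}
If $f\in\SV_\Sigma$ is D-finite, then so is every primitive $F\in\SV_\Sigma$.
\end{cor}
\begin{proof}
By \cite{Lip} some non-zero operator in $\CC[w][\partial_z,\partial_w]$ annihilates $f$. Write it as $\partial_z^m(P-\partial_zQ)$ with $0\neq P\in\CC[w][\partial_w]$.
Then $\partial_z^{m+1}(PF-Qf)=0$, and Lemma \ref{lemconst} gives $PF-Qf\in\CC(w)[z]$.
So all derivatives of $F$ lie in the span of $1$, the derivatives of $f$, and the $\partial_w^jF$ with $j$ less than the order of $P$.
\end{proof}

\subsection{Constant coefficients}
We return to the setting of Section \ref{sectpure} and assume $\overline{\Sigma}\subset Z$. The next result extends the exact sequence of \cite[Theorem 1]{S} to rational letters of any degree.
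It also shows that a quadratically closed field is only needed to accommodate the set $Z$. The proof cancels monodromies in the manner of \cite{BrSV}.

\begin{prop}\label{proppure}
Every element of $\sP_n\cap\SV_\Sigma$ is logarithmic. If $f=\sum_ih_i/(z-\beta_i)$ with $h_i\in\sP_{n-1}$ lies in $\SV_\Sigma$, then $f$ has a primitive in $\sP_n\cap\SV_\Sigma$.
It is unique up to a constant.
\end{prop}
\begin{proof}
A negative power of $\zeta$ or $\zb$ in (\ref{expansion}) is visible on a generic line. So {\bf P2} gives the first statement, and it shows that $f\dd z$ has logarithmic poles.
Let $F$ be the logarithmic primitive from Theorem \ref{thmA}. Appending the letters $\beta_i$ to the words in the $h_i$ gives a multivalued primitive $F_1\in\sP_n$.
The germ $g=F-F_1$ depends only on $w$.

Every path in $\CC\setminus Z$ lifts to a path in $X$ arbitrarily close to the antidiagonal, where $F$ is single-valued. So $g$ continues along all paths in $\CC\setminus Z$.
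For a loop $\gamma$ with closed lift $\tilde\gamma$ we get $(\gamma-1)g=-(\tilde\gamma-1)F_1\in\sP_{n-1}$. This function does not depend on $z$, so it lies in $\HL_{n-1}$.

Let $\gamma_q$, $q\in Z$, be free generators of $\pi_1(\CC\setminus Z)$. The map $g_1\mapsto((\gamma_q-1)g_1)_{q\in Z}$ from $\HL_n/\CC$ to $\HL_{n-1}^{|Z|}$ is injective by {\bf P3}.
Counting dimensions shows that it is bijective. Hence there is a $g_1\in\HL_n$ for which $g-g_1$ is single-valued on $\CC\setminus Z$.

Near $q\in Z\cup\{\infty\}$ we evaluate $g=F-F_1$ at a fixed generic $z$ close to $\overline{q}$. By {\bf P2} the function $g-g_1$ grows at most logarithmically.
So it is constant, and $F\in\sP_n$. Uniqueness follows from Theorem \ref{thmA}.
\end{proof}

\subsection{Examples}
\begin{ex}\label{exell}
Let $P=(z^2+1)(w^2+1)+1$ and $f=1/P\in\SV_\emptyset$. The form $f\dd z$ is real-analytic on the sphere, and hence so is its logarithmic primitive $F$.
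We normalize $F(\infty)=0$. Then $F$ is odd, and by Stokes' theorem $F=c_2/w+O(|z|^{-3})$ with $c_2=\pi^{-1}\int_\CC f\,\dd^2z>0$.

The letters are $\pm\beta$, where $\beta=\ii y/(w^2+1)$ and $y^2=(w^2+1)(w^2+2)$. Direct differentiation gives $y\partial_w(yf)=\partial_z(zw/P)$.
So $y\partial_w(yF)-zw/P$ is an even polynomial in $w$. Its behavior at infinity shows that it equals $c_2w^2+c_0$ for some $c_0$. We obtain
$$
F=\frac1y\Big(\frac{1}{2\ii}\log\frac{z-\beta}{z+\beta}+\int\frac{c_2w^2+c_0}{y}\,\dd w\Big).
$$
The last differential is of the second kind. It is not exact, because a rational primitive could be chosen odd under $y\mapsto-y$ and would have only simple poles at the two points at infinity,
whereas all functions with such poles are linear in $w$. So $F$ contains an elliptic integral.
\end{ex}

\begin{ex}
In \cite[Section 8.2]{S} it is asked whether a GSVH can have a letter $\beta$ for which $z\mapsto\beta(\zz)$ has fixed points without being an involution, and how small the weight of an exceptional GSVH can be.
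Let $\beta=(aw+b)/(cw+d)$ be non-constant and put
$$
s=\frac{(cw+d)z-(aw+b)}{1+zw},\qquad h=\log(1+\epsilon s).
$$
The function $s$ is real-analytic on the sphere. For small $\epsilon\neq0$ we see that $h$ is a GSVH of weight one, and that
$$
\frac{h}{z-\beta}=\frac{cw+d}{1+zw}\cdot\frac{\log(1+\epsilon s)}{s}\in\SV_\emptyset.
$$
By Proposition \ref{proppure} the primitive is a GSVH of weight two with last letter $\beta$. So \emph{every} letter occurs in weight two, and $\beta=2w$ gives an exceptional GSVH.
In weight one a non-constant letter must be free of fixed points, so two is the smallest weight with such a letter.
\end{ex}

\section{The alphabet $0,1,\zz$}\label{sect01}
Now the letters are $0,1,w$, and $Z=\Sigma=\{0,1\}$. The space of GSVHs of weight $\leq n$ with constant coefficients is $\sG_n=\sP_n\cap\SV_{\{0,1\}}$, see \cite[Theorem 1]{S}.
We put $D_n=\dim\sG_n$, so that $d_n=D_n-D_{n-1}$. We will compute $D_n$ from the dimension $\rho_n$ of the restriction of $\sG_n$ to the real interval $(0,1)$.

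\subsection{Restriction to the real line}
The antidiagonal meets the \emph{diagonal} $\{z=w\}$ in the real line. For $p\in\{0,1,\infty\}$ let $\Gamma_p$ be the fundamental group of the intersection of $X$ with a small bidisc around $(p,p)$.
Let $H_p\subset\Gamma_p$ consist of the loops along which $\zeta\zb$ has winding number zero.

\begin{lem}\label{lemlocal}
Let $h$ be a branch of an element of $\sP_n$.
\begin{enumerate}
\item Near $(p,p)$ the function $h$ has an expansion (\ref{expansion}) if and only if it is fixed by $H_p$.
\item If $h$ has no monodromy around the diagonal near $(x,x)$, $x\neq0,1$, then it is holomorphic there, and its restriction to the diagonal lies in $\HL_n$.
\end{enumerate}
\end{lem}
\begin{proof}
The condition in (1) is clearly necessary. If it holds, the local monodromy of $h$ is unipotent and factors through $\Gamma_p/H_p=\ZZ$.
So $h=\sum\Lambda^\ell h_\ell$, where the $h_\ell$ are single-valued and are polynomials in $\Lambda$ and in branches of $h$. By {\bf P2} their singularities are removable.

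In (2) the singularity is removable for the same reason. By {\bf P1} the coefficients in $\dd h$ also have no monodromy around the diagonal. The coefficient of $\dd\log(z-w)$ vanishes on the diagonal
because $\dd h$ is regular. So this term is a holomorphic multiple of $\dd(z-w)$ and restricts to zero. The claim follows by induction.
\end{proof}

\begin{prop}\label{proprec}
For $n\geq1$ we have $D_n=1+3D_{n-1}-\rho_{n-1}$.
\end{prop}
\begin{proof}
For $F\in\sG_n$ write
\begin{equation}\label{dF}
\partial_zF=\frac{h_0}{z}+\frac{h_1}{z-1}+\frac{h}{z-w},\qquad h_0,h_1,h\in\sP_{n-1}.
\end{equation}
The numerators are unique, so they are fixed by every loop that fixes $F$. This applies to the loops close to the antidiagonal and to the groups $H_p$.
By Lemma \ref{lemlocal} we get $h_0,h_1,h\in\sG_{n-1}$. Equation (\ref{dF}) then shows that $h$ vanishes on $(0,1)$.

Conversely, let $h\in\sG_{n-1}$ vanish on $(0,1)$. Then all coefficients $h_\ell$ in its expansions at $0$ and $1$ vanish on the diagonal.
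So $h$ vanishes on the two other real intervals, and the coefficients at $\infty$ vanish on the diagonal as well. Hence $h/(z-w)\in\SV_{\{0,1\}}$.
By Proposition \ref{proppure}, for any $h_0,h_1\in\sG_{n-1}$ there is an $F\in\sG_n$ with (\ref{dF}), unique up to a constant. Thus $D_n-1=2D_{n-1}+(D_{n-1}-\rho_{n-1})$.
\end{proof}

\subsection{Two conditions on the restriction}
Let $F\in\sG_n$, and let $\phi\in\HL_n$ be its restriction to $(0,1)$. Let $\gamma_0,\gamma_1,\gamma_\infty$ be the positive loops around the punctures, based in the upper half plane.
Their product in one of the two cyclic orders is $1$. They act unipotently on $\HL_n$, so their complex powers are defined. We write $m_p=\log\gamma_p$.

\begin{lem}\label{lemtwo}
The element $\theta=\gamma_1^{-1/2}\gamma_\infty^{-1/2}\gamma_0^{-1/2}-1$ annihilates $\phi$. Its leading term is a non-zero multiple of $[m_0,m_1]$.
\end{lem}
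\begin{proof}
Restrict $F$ to the three real intervals and continue each restriction to the upper half plane. At the punctures use the coordinates $\zeta=z$, $z-1$, and $-1/z$.
For real $\zeta$ we have $\Lambda=2\log|\zeta|$. This is $2\log\zeta$ for $\zeta>0$ and $2(\log\zeta-\pi\ii)$ for $\zeta<0$.
So $\gamma_p^{-1/2}$ maps the restriction on the side $\zeta>0$ to the restriction on the side $\zeta<0$. Going once around the real circle gives $\theta\phi=0$.

Up to terms of degree three we have $m_\infty=-m_0-m_1\pm\frac12[m_0,m_1]$. The Baker--Campbell--Hausdorff formula gives the leading term $(\frac18\mp\frac14)[m_0,m_1]$, which is non-zero for either sign.
\end{proof}

The second condition comes from the braid group. The group $\pi_1(X)$ is the pure braid group of the four points $0,z,w,1$ modulo its center.
We choose a real base point $0<z<w<1$ with parenthesization $(0(zw))1$. Let $\mathfrak{t}$ be the completed Lie algebra with generators $t_{ij}=t_{ji}$ of degree one and relations
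$[t_{ij},t_{kl}]=[t_{ij},t_{ik}+t_{jk}]=0$ for distinct indices. Put
$$
A=t_{0z}+t_{0w},\quad B=t_{z1}+t_{w1},\quad a=t_{0z}-t_{0w},\quad b=t_{z1}-t_{w1},\quad t=t_{zw}.
$$

We use the following results \cite{BN,Dr}. An associator gives a filtered Hopf isomorphism from completed parenthesized braids to chord diagrams, which commutes with adding and doubling strands.
There exists an even associator (see also \cite[Fact 4]{Lie}). It has the form
$$
\Phi=\Phi(A,B)=\exp(\lambda[A,B]+\text{Lie terms of degree}\geq4),\qquad\lambda\in\CC.
$$
For our base point this has three consequences.
\begin{itemize}
\item The loop around the diagonal maps to $\exp(t)$. The Lie algebra of the unipotent completion of $\Gamma_0$ maps onto the one generated by $t_{0z},t_{0w},t$.
\item Transport $\Gamma_1$ to the base point along the interval $(0,1)$. Its Lie algebra maps onto the one generated by $\Phi^{-1}t_{z1}\Phi$, $\Phi^{-1}t_{w1}\Phi$, $t$.
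\item The loops in which $w-z$ stays constant form a copy of $\pi_1(\CC\setminus\{0,1\})$. Its completed group algebra maps onto $\CC\langle\langle A,B\rangle\rangle$, and $m_0,m_1$ have leading terms $A,B$.
\end{itemize}
By {\bf P1} the algebra $\mathfrak{t}$ acts on $\sP_n$, and elements of degree $\geq m$ lower the weight by $m$. Define the Lie polynomial
$$
\psi(A,B)=[A,[A,[A,B]]]+[A,[B,[A,B]]]+[B,[B,[A,B]]].
$$

\begin{lem}\label{lemid}
In $\mathfrak{t}$ we have $[A,B]=[a,b]$ and $\psi(A,B)=\psi(a,b)-[[a,t],[b,t]]$.
\end{lem}
\begin{proof}
The defining relations give $[A,t]=[B,t]=0$, $[A,a]=[a,t]$, and $[B,b]=[b,t]$. From $[t_{0z},t_{w1}]=[t_{0w},t_{z1}]=0$ we get
$$
\omega:=[A,B]=[a,b],\qquad\nu:=[A,b]=[a,B].
$$
Since $[\omega,t]=0$ we have $\chi:=[[a,t],b]=-[a,[b,t]]$. The Jacobi identity gives
\begin{align*}
[A,\omega]&=[a,\nu]+\chi,&[B,\omega]&=[b,\nu]-\chi,\\
[A,\nu]&=[a,\omega]+[\nu,t],&[B,\nu]&=[b,\omega]+[\nu,t],
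\end{align*}
and $[B,\chi]=[b,[\nu,t]]+[[a,t],[b,t]]$. In particular $[A+B,\omega]=[a+b,\nu]$. It follows that
\begin{align*}
[A,[A+B,\omega]]&=[a+b,[a,\omega]]+[[a,t],\nu]+[a+b,[\nu,t]],\\
[B,[B,\omega]]&=[b,[b,\omega]]+[[b,t],\nu]-[[a,t],[b,t]].
\end{align*}
Because $[b,[a,\omega]]=[a,[b,\omega]]$, the sum is $\psi(a,b)+[[a+b,\nu],t]-[[a,t],[b,t]]$. The middle term equals $[[A+B,\omega],t]=0$.
\end{proof}

\begin{lem}\label{lemfour}
We have $\psi(A,B)\phi\in\HL_{n-8}$, where $\HL_m=0$ for $m<0$.
\end{lem}
\begin{proof}
Let $\mathfrak{h}\subset\mathfrak{t}$ be the Lie subalgebra that annihilates $F$. By Lemma \ref{lemlocal} (1) the groups $H_0$ and $H_1$ fix $F$.
The closure of $H_p$ in the unipotent completion of $\Gamma_p$ is the kernel of the winding number: it is normal, and the quotient is generated by one element.
On Lie algebras, the winding number is $1$ on the two generators that link $p$ with $z$ or $w$, and it is $0$ on $t$. So $\mathfrak{h}$ contains $a$, $t$, and $b'=\Phi^{-1}b\,\Phi$.

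Since $[A,B]=[a,b]$ we have $b'\equiv b-\lambda[[a,b],b]$ modulo degrees $\geq5$. Therefore $\tilde b=b'+\lambda[[a,b'],b']\in\mathfrak{h}$ is congruent to $b$ modulo degrees $\geq5$. By Lemma \ref{lemid},
$$
\psi(A,B)\equiv\psi(a,\tilde b)-[[a,t],[\tilde b,t]]\in\mathfrak{h}\qquad\text{modulo degrees}\geq8.
$$
Hence $\psi(A,B)F\in\sP_{n-8}$. This function is annihilated by $t$, because $t$ commutes with $A$ and $B$. By Lemma \ref{lemlocal} (2) it restricts to an element of $\HL_{n-8}$.
Restriction to the diagonal commutes with the loops in which $w-z$ is constant. So this element is $\psi(A,B)\phi$.
\end{proof}

\subsection{Dimensions}
\begin{proof}[Proof of Theorem \ref{thmC}]
We claim that the map
\begin{equation}\label{surj}
\HL_n\longrightarrow\HL_{n-2}\oplus\HL_{n-4},\qquad\phi\longmapsto(\theta\phi,\ \psi(A,B)\phi),
\end{equation}
is onto. By {\bf P3} its dual is $(P,Q)\mapsto P\theta+Q\psi$ on truncated series in $A$ and $B$. A non-zero element of the kernel would give a non-trivial homogeneous relation $P[A,B]+Q\psi=0$.
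No word in $P[A,B]$ ends in $AAA$, and the only such word in $\psi$ is $BAAA$. So $Q=0$ and then $P=0$. This proves the claim.

Let $s_n=\dim\HL_n$, i.e.\ $s_n=2^{n+1}-1$ for $n\geq0$ and $s_n=0$ otherwise. By Lemmas \ref{lemtwo} and \ref{lemfour}, the restriction of $\sG_n$ lies in the preimage of $0\oplus\HL_{n-8}$ under (\ref{surj}). Thus
\begin{equation}\label{rhobound}
\rho_n\leq\sigma_n:=s_n-s_{n-2}-s_{n-4}+s_{n-8},\qquad\sum_{n\geq0}\sigma_nx^n=\frac{1-x^2-x^4+x^8}{(1-x)(1-2x)}.
\end{equation}
Comparison with (\ref{edef}) shows that $\tilde D_n=e_0+\ldots+e_n$ satisfies $\tilde D_0=1$ and $\tilde D_n=1+3\tilde D_{n-1}-\sigma_{n-1}$.
Proposition \ref{proprec} and induction give $D_n\geq\tilde D_n$. Therefore
$$
d_n=1+2D_{n-1}-\rho_{n-1}\geq1+2\tilde D_{n-1}-\sigma_{n-1}=e_n.
$$

Put $r_n=\rho_n-\rho_{n-1}$, so that $0\leq r_n<2^{n+1}$. Proposition \ref{proprec} gives $d_{n+1}=3d_n-r_n$. Hence $d_n/3^n$ decreases to a limit $c$, and
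$$
0\leq d_n-c\,3^n=\sum_{m\geq n}r_m3^{n-m-1}\leq2^{n+1}.
$$
Finally $c\geq\lim e_n/3^n=809/6561$.
\end{proof}

\begin{table}[ht]
\begin{center}
\begin{tabular}{l|rrrrrrrrrrrr}
weight $n$&0&1&2&3&4&5&6&7&8&9&10&11\\\hline
$e_n$&1&2&4&9&21&52&134&358&986&2781&7989&23259
\end{tabular}
\end{center}
\caption{Lower bounds for $d_n$. Up to weight nine they agree with the upper bounds computed in \cite{S}.}
\end{table}

The proof accounts for all three terms in $x^3+x^5-x^9$. The first comes from $\theta$ and the second from $\psi$.
The third is the ``missing element'' observed in \cite{S}: Lemma \ref{lemfour} forces $\psi\phi=0$ only in weights below eight.
With $d_9=2781$ we also get $0.1233<c<0.1413$. What remains open is whether there are further conditions on the restriction in higher weights.

\begin{quest}
Is every $\phi\in\HL_n$ with $\theta\phi=0$ and $\psi(A,B)\phi\in\HL_{n-8}$ the restriction of an element of $\sG_n$?
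By Proposition \ref{proprec} and (\ref{rhobound}), this holds for all $n$ if and only if $d_n=e_n$ for all $n$.
\end{quest}

\end{document}
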